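\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\begin{document}
\begin{center}
{\bf Remarks on the completeness of the conserved quantities\\
of the Camassa-Holm equation and its peakons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5 cm
\noindent{\bf Abstract}\\
It is shown that every first integral of the $N$-peakon system of the Camassa-Holm (CH) equation which is polynomial in the momenta is a polynomial in the $N$ spectral invariants. This holds on the line, where it solves a problem of Bolsinov, Konyaev and Matveev (arXiv:2611.39065, Problem 36), and on a circle of any length. On the line the corresponding statement is proved for rational integrals as well. It follows that one explicit sequence of densities generates all polynomial constants of the motion of the CH equation with continuous kernels, whether local or nonlocal.
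\vskip 1.0 cm

An integrable evolution equation raises two questions about its constants of the motion: how to write them down, and whether the list so obtained is complete. For the Korteweg-de Vries equation both were answered early, within the class of local polynomial densities [1]. The Camassa-Holm (CH) equation [2,3]
$$m_t+(um)_x+u_xm=0\,,\qquad m=u-u_{2x}\eqno(1)$$
is harder to treat, because its higher polynomial invariants are given by nonlocal expressions. We consider $(1)$ on a circle of length $\ell$ and on the line, for which we write $\ell=\infty$. In both cases $u={1\over2}G*m$, where $G(x)=e^{-|x|}$ on the line and $G(x)=\sum_{k\in\mathbb Z}e^{-|x+k\ell|}$ on the circle. The equation has the $N$-peakon solutions $m=2\sum_jp_j\delta(x-q_j)$, whose positions and momenta obey
$$\dot q_i=\sum_jp_jG(q_i-q_j)\,,\qquad \dot p_i=-p_i\sum_{j\ne i}p_jG'(q_i-q_j)\,.\eqno(2)$$
The positions range over the convex domain
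$$\Omega=\{q\in\mathbb R^N:\ q_1<\dots<q_N<q_1+\ell\}\,.$$
The system $(2)$ is the geodesic flow of the peakon metric $g^{ij}=G(q_i-q_j)$ on $\Omega$. Its first integrals that are homogeneous polynomials in $p$ are the Killing tensors of this metric.

\par Recursive schemes and explicit formulas for the invariants of $(1)$ have been given by many authors [4,5,6,7,8], and their spectral origin is well understood [9,10,11]. Choudhuri, Talukdar and Ghosh [12] proposed that all constants of the motion are represented by the densities $u^n(u^2+u_x^2)$. We shall see that these are not conserved for $n\ge2$, so that the question of completeness needs a different answer. This question has remained open even for peakons. On the line, $(2)$ has $N$ spectral invariants, which are polynomial in $p$, and $N-1$ further smooth integrals found by Holm and Ivanov [13]. Bolsinov, Konyaev and Matveev [14, Problem 36] have recently asked for the algebra of all polynomial integrals, and in particular whether the spectral invariants generate it. In this note we prove that they do, for every $N$ and every $\ell$, even if the integral is defined only locally in $q$. On the line we use the phase shifts of the peakons, and the argument extends to integrals rational in $p$. On the circle there is no scattering, and we use instead an analytic continuation of the metric through collisions. We then deduce the completeness of the spectral invariants for $(1)$ itself.

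\par The invariants in question are
$$E_n[m]=2^{-n}\int_{x_1<\dots<x_n}\ \prod_{a=1}^n\left(1-e^{x_a-x_{a+1}}\right)m(x_a)\,dx_a\,,\qquad x_{n+1}=x_1+\ell\,.\eqno(3)$$
The variables run over one period or over the line, and on the line the last bracket equals $1$. Omitting one integration gives the $n$th-order density. These quantities are classical. On iterating the Volterra equation for $\psi_{2x}=({1\over4}-{1\over2}\lambda m)\psi$ one finds that $1+e^{-\ell}+\sum_{n\ge1}(-\lambda)^nE_n$ is $e^{-\ell/2}$ times the trace of the monodromy matrix on the circle, and is the Wronskian of the Jost solutions on the line. It is constant in time for smooth solutions and for peakons [3,9,10,11]. For peakons $(3)$ becomes
$$E_n=\sum_{i_1<\dots<i_n}p_{i_1}\cdots p_{i_n}\prod_{a=1}^n\left(1-e^{q_{i_a}-q_{i_{a+1}}}\right)\,,\qquad q_{i_{n+1}}=q_{i_1}+\ell\,.\eqno(4)$$
For fixed $q\in\Omega$ the lexicographically leading term of $E_n$ is a positive multiple of $p_1\cdots p_n$. Hence $E_1,\dots,E_N$ are algebraically independent.

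\par By a {\it polynomial integral} over a connected open set $U\subset\Omega$ we mean a polynomial $F$ in $p$, with coefficients continuous in $q\in U$, which is constant along the solutions of $(2)$ while they remain over $U$. Rescaling $p$ only rescales time, so each homogeneous part of $F$ is an integral. We need two standard facts about a real analytic Riemannian metric.

First, a homogeneous polynomial integral solves the Killing equation in the sense of distributions. The symbol of this equation is multiplication by a nonzero linear form and is therefore injective. By elliptic regularity the coefficients of $F$ are real analytic.

Second, Killing tensors of a given rank correspond one-to-one to the parallel sections of a linear connection constructed from the metric [15]. This connection is analytic, and a local parallel section of an analytic connection on a simply connected manifold extends to a global one [16, ch.~II, \S10]. Thus a local Killing tensor extends analytically to any simply connected manifold to which the metric extends as an analytic Riemannian metric. In particular, we may assume from now on that $F$ is analytic on $\Omega\times\mathbb R^N$.

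For $N=1$ the momentum is constant and the position moves uniformly, so an integral depends on $p_1$ only and there is nothing to prove. We therefore take $N\ge2$.

\par We begin with the line. A polynomial in $p$ is determined by its values at positive momenta, so let all $p_i>0$ and put
$$L_{ij}=\sqrt{p_ip_j}\,e^{-|q_i-q_j|/2}\,,\qquad S_{ij}={\rm sgn}(i-j)\,L_{ij}\,.$$
Then $(2)$ gives the Lax equation $2\dot L=SL-LS$ [3,17]. The eigenvalues $0<c_1<\dots<c_N$ of $L$ are simple, and $E_n$ is their $n$th elementary symmetric function. Let $\psi_{kN}$ be the last component of the unit eigenvector belonging to $c_k$, and define the angles
$$\theta_k=q_N+\log\left(c_k\psi_{kN}^2/p_N\right)\,.\eqno(5)$$
Unit eigenvectors satisfy $2\dot\psi=S\psi$, whence $2\dot\psi_{kN}=(c_k-p_N)\psi_{kN}$. Also $\dot q_N-\dot p_N/p_N=p_N$ by $(2)$. Therefore
$$\dot c_k=0\,,\qquad\dot\theta_k=c_k\,.\eqno(6)$$
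The map $(q,p)\mapsto(c,\theta)$ is an analytic diffeomorphism of $\Omega\times\mathbb R_+^N$ onto $\{0<c_1<\dots<c_N\}\times\mathbb R^N$. This is the solution of the inverse problem for positive peakons [10], which in the present notation reads as follows. As $p$ and the gaps $q_{j+1}-q_j$ vary, $L^{-1}$ runs exactly once through the positive definite Jacobi matrices with negative off-diagonal entries. The eigenvalues and the positive numbers $\psi_{kN}^2$, subject to $\sum_k\psi_{kN}^2=1$, are global analytic coordinates for such matrices [18]. The remaining variable is recovered from $e^{q_N}=\sum_ke^{\theta_k}$.

We may thus write $F=\Phi(c,\theta)$. Let $D$ be the set of positive vectors with distinct entries, in any order. We extend $\Phi$ to $D\times\mathbb R^N$ by permuting the pairs $(c_k,\theta_k)$. Then, for every permutation $\sigma$ and every real $t$,
$$\Phi(\sigma c,\sigma\theta)=\Phi(c,\theta)\,,\qquad\Phi(c,\theta+tc)=\Phi(c,\theta)\,.\eqno(7)$$

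\par Next we compute these coordinates for well separated peakons. Put $\varepsilon_j=e^{q_j-q_{j+1}}$ for $j<N$, and fix an index $k$. The substitution $\psi_i=\sqrt{p_i}\,e^{-|q_i-q_k|/2}y_i$ turns $L\psi=c\psi$ into
$$\sum_jp_je^{-d_{ij}}y_j=c\,y_i\,,\eqno(8)$$
where $d_{ij}$ is the distance from $q_j$ to the segment with end points $q_i$ and $q_k$. The matrix in $(8)$ is polynomial in $(p,\varepsilon)$. At $\varepsilon=0$ only the terms with $j$ between $i$ and $k$, inclusive, survive. The matrix is then triangular, if the indices are arranged by increasing $|i-k|$, and its diagonal entries are the $p_i$. For $p\in D$ the eigenvalue $p_k$ is simple. Its eigenvector can be normalized by $y_k=1$, and it satisfies $(p_k-p_i)y_i=p_ky_{i-1}$ for $i>k$. The eigenvalue and the eigenvector depend analytically on $(p,\varepsilon)$ near $\varepsilon=0$, and by $(5)$ the angle attached to them is
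$$q_k+\log\frac{c\,y_N^2}{\sum_ip_ie^{-|q_i-q_k|}y_i^2}\,.$$
Doing this for every $k$, we obtain for $p\in D$ and small $\varepsilon$
$$F(q,p)=\Phi\left(\gamma(p,\varepsilon),\,q+R(p,\varepsilon)\right)\,.\eqno(9)$$
Here $\gamma$ and $R$ are analytic near $\varepsilon=0$, with $\gamma(p,0)=p$ and $R(p,0)=\rho(p)$, where
$$\rho_k(p)=2\sum_{i>k}\log\left|\frac{p_k}{p_k-p_i}\right|\,.\eqno(10)$$
The logarithms in $(10)$ give the known phase shifts of peakons [10,19].

\par Let $F$ have degree at most $d$ in $p$. We first show that $\Phi$ is a polynomial in the angles. Fix $c\in D$ with increasing entries and $\eta\in\mathbb R^N$. In $(9)$ take $q=tc$ and $p=c-\eta/t$, and let $t\to\infty$. Then $\varepsilon=O(e^{-at})$ for some $a>0$, so that $\gamma=c-\eta/t+O(e^{-at})$. The second relation in $(7)$ allows us to subtract $t\gamma$ from the angles, and we get
$$\lim_{t\to\infty}F(tc,\,c-\eta/t)=\Phi\left(c,\eta+\rho(c)\right)\,.\eqno(11)$$
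For each $t$ the function on the left is a polynomial of degree at most $d$ in $\eta$, and this property passes to pointwise limits. Hence $\Phi$ is a polynomial of degree at most $d$ in $\theta$. By interpolation its coefficients are analytic in $c$, and by $(7)$ the same holds on all of $D$.

Now put
$$\Psi(c,q)=\Phi\left(c,q+\rho(c)\right)\,,\qquad c\in D\,,\ q\in\mathbb R^N\,.$$
For $v\in\Omega$ and $p\in D$, formula $(9)$ and the preceding step give
$$F(tv,p)=\Psi(p,tv)+O(t^de^{-at})\,,\qquad t\to\infty\,,\eqno(12)$$
with some $a>0$. Let $\Lambda$ be any finite linear combination of evaluations at points of $D$ which annihilates the polynomials of degree at most $d$. Applying $\Lambda$ to $(12)$ in the variable $p$, we see that $\Lambda\Psi(\cdot,tv)$ is a polynomial in $t$ which tends to zero. It therefore vanishes, in particular at $t=1$. Thus $\Psi(\cdot,v)$ agrees on the whole of $D$ with a single polynomial of degree at most $d$. Since $\Psi$ is also polynomial in its second argument, interpolation in $c$ shows that $\Psi$ is a polynomial in $(c,q)$. The polynomial is the same for all orderings of the entries of $c$.

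It remains to compare two orderings. Let $c$ have increasing entries, let $\sigma$ exchange $k$ and $k+1$, and let $e_1,\dots,e_N$ be the standard basis. From $(7)$ and $(10)$ we find
$$\Psi(\sigma c,\sigma q)=\Psi\left(c,\ q+2e_k\log\frac{c_{k+1}-c_k}{c_k}+2e_{k+1}\log\frac{c_{k+1}}{c_{k+1}-c_k}\right)\,.\eqno(13)$$
Continue this identity analytically, moving $c_k$ around $0$ in the complex plane without encircling $c_{k+1}$. The left side returns to its value, while each turn adds $-4\pi i\,e_k$ to the second argument on the right. A polynomial in one variable which takes one value infinitely often is constant, so $\Psi$ does not depend on $q_k$. Moving $c_{k+1}$ around $0$ shows in the same way that it does not depend on $q_{k+1}$. As $k$ is arbitrary, $\Psi$ depends on $c$ alone, and $(13)$ then says that it is symmetric. Hence $F=\Psi(c)$ is a symmetric polynomial in the eigenvalues, that is, a polynomial in $E_1,\dots,E_N$.

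\par The same three steps apply to rational integrals. Let $F=A/B$ be a first integral, where $A$ and $B\not\equiv0$ are polynomials of degree at most $d$ in $p$ with coefficients analytic on $\Omega$. Then $\Phi$ is a quotient of analytic functions, and $(7)$ and $(9)$ hold as identities between such quotients. We replace the linear test for polynomials by a determinant. Let $M$ be twice the number of monomials $z^\alpha$ of degree at most $d$ in $N$ variables. Given $M$ points $z_s$ and $M$ values $f_s$, let $\Delta(z_s;f_s)$ be the determinant whose $s$th row lists all $z_s^\alpha$ and all $f_sz_s^\alpha$. Its vanishing is unaffected by an invertible affine change of $z$. The relation $BF=A$ gives
$$\Delta\left(p_{(s)};F(q,p_{(s)})\right)=0\eqno(14)$$
for any momenta $p_{(1)},\dots,p_{(M)}$ at which $F$ is regular. Conversely, let $f$ be defined on a dense subset of an open set, with values in a field containing $\mathbb R$, and suppose that $\Delta(z_s;f(z_s))$ always vanishes. Then all the rows lie in one hyperplane, so $f$ is a quotient of two polynomials in $z$ over that field.

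The limit $(11)$ holds wherever $\Phi$ is regular at $(c,\eta+\rho(c))$, and it turns $(14)$ into $\Delta(\theta_{(s)};\Phi(c,\theta_{(s)}))=0$. We apply the converse over the field of quotients of analytic functions of $c$. It gives $\Phi=A_1/B_1$, where $A_1$ and $B_1$ are polynomials in $\theta$ with coefficients analytic in $c$.

Next choose $p_{(s)}\in D$ with $B_1(p_{(s)},\cdot)\not\equiv0$, insert $(9)$ in $(14)$, and multiply each row by its denominator $B_1$. The result is a polynomial in $q$ with coefficients analytic in $\varepsilon$, and it vanishes when $\varepsilon_j=e^{q_j-q_{j+1}}$ is small. Its value at $\varepsilon=0$ is therefore a polynomial in $q$ which decays exponentially along every ray $q=tv$ with $v\in\Omega$. This polynomial must vanish, and so $\Delta(p_{(s)};\Psi(p_{(s)},q))=0$. The converse, now applied over the field $\mathbb R(q)$, shows that $\Psi$ is one rational function of $(c,q)$ for all orderings of $c$.

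Finally, after clearing denominators in $(13)$, the same continuation shows that $\Psi$ is independent of $q$ and symmetric in $c$. We have obtained the following result.

\medskip
\noindent{\it (A) On the line, every polynomial integral of $(2)$ over a connected open subset of $\Omega$ is a polynomial in $E_1,\dots,E_N$. Every first integral which is rational in $p$, with coefficients analytic on $\Omega$, is a rational function of $E_1,\dots,E_N$.}
\medskip

\par We turn to the circle. Write $g_j=q_{j+1}-q_j$ for the gaps, with $q_{N+1}=q_1+\ell$. The squared length of a tangent vector $\dot q$ is ${1\over2}\int(u^2+u_x^2)\,dx$, where $u(q_j)=\dot q_j$ and $u_{2x}=u$ in each gap. Integration over the gaps gives
$$ds^2={1\over4}\sum_{j=1}^N\left[\coth{g_j\over2}\;dg_j^2+\tanh{g_j\over2}\;(dq_j+dq_{j+1})^2\right]\,.\eqno(15)$$
This is singular at the collisions $g_j=0$, but the singularity disappears if we put $g_j=r_j^2$. The substitution is a discrete form of the square root map used by Lenells [20] for the Hunter-Saxton equation. For two and three peakons on the line, boundedness of the curvature near collisions was observed in [21].

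With this substitution $q_j=q_1+r_1^2+\dots+r_{j-1}^2$, and the first term in the bracket becomes $4r_j^2\coth(r_j^2/2)\,dr_j^2$. Its coefficient is analytic and positive for all real $r_j$. Hence $(15)$ is an analytic quadratic form on the simply connected manifold
$$q_1\in\mathbb R\,,\qquad\sum_jr_j^2=\ell\,,\qquad\sum_jr_j>0\,.\eqno(16)$$
It is positive definite. Indeed, on a null vector all $dr_j$ vanish, so all $dq_j$ equal $dq_1$, and then $dq_1=0$ because some gap is positive. Every polynomial integral $F$ therefore extends analytically to the cotangent bundle of $(16)$. This manifold contains the closure $\overline\Omega$ as the subset where all $r_j\ge0$, and the components of $\sum_jp_jdq_j$ in the new coordinates are continuous functions of $(q,p)$. Consequently $F$ extends continuously to $\overline\Omega\times\mathbb R^N$.

\par We take $F$ homogeneous and work on
$$X=\Big\{(q,p):\ q\in\overline\Omega\,,\ p_j\ge0\,,\ \sum_jp_j=1\Big\}\,.$$
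The right sides of $(2)$ extend analytically to $X$ if we use the one-sided values of $G'$, in particular $G'(0\pm)=\mp1$. The faces $g_j=0$ and $p_j=0$ are invariant, and $X$ is compact modulo translations. So the flow is complete on $X$, and it preserves $F$ by continuity. Since $\dot q_1\ge\min G>0$, every orbit meets the compact slice $q_1=0$. Thus every polynomial integral is bounded on $X$. This applies also to $\sum_j\partial F/\partial q_j$, which is a polynomial integral by translation invariance of $(2)$. It follows that $F$ is uniformly continuous on $X$. We now argue by induction on $N$ and, for fixed $N$, on the degree of $F$.

Consider first an orbit with $p_j=0$, with the other momenta positive and with $q\in\Omega$. The point $x=q_j$ is carried passively between its two neighbours $a<x<b$ on the circle, and $u_{2x}=u$ on $(a,b)$. For such $u$ one has
$${d\over dt}\log\sinh{x-a\over2}={u(x)-u(a)\over2}\coth{x-a\over2}={u_x(a+)+u_x(x)\over2}\,,$$
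and similarly for $b-x$. Subtraction gives
$${d\over dt}\log\frac{\sinh{1\over2}(x-a)}{\sinh{1\over2}(b-x)}=-{1\over2}\int_a^bu\,dx'\le-{1\over2}(b-a)\min G\,.\eqno(17)$$
If $x-a$ stayed above a positive constant for large $t$, the logarithm would be bounded below, whereas $(17)$ would drive it to $-\infty$. Hence $x-a\to0$ along a sequence of times. Replacing $x(t)$ by $a(t)$ gives another orbit in $X$, and by uniform continuity $F$ has the same value on the two orbits. So the restriction of $F$ to $p_j=0$ does not depend on $q_j$. It is then a polynomial integral of the remaining $N-1$ peakons, and the induction hypothesis gives polynomials $P_j$ such that
$$F=P_j(E_1,\dots,E_{N-1})\qquad{\rm when}\ \ p_j=0\,.\eqno(18)$$

To compare the $P_j$, take $j<N$ and an orbit with $g_j=0$, the other gaps and all momenta being positive. From $(2)$,
$${d\over dt}\log{p_j\over p_{j+1}}=-(p_j+p_{j+1})\,.\eqno(19)$$
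If $p_j$ stayed above a positive constant for large $t$, the logarithm would again be bounded below and yet tend to $-\infty$. So $p_j\to0$ along a sequence $t\to+\infty$, and likewise $p_{j+1}\to0$ along a sequence $t\to-\infty$. The functions $F-P_j(E)$ and $F-P_{j+1}(E)$ are conserved and uniformly continuous on $X$, so by $(18)$ both vanish on this orbit. On the face $g_j=0$ the $E_n$ are the invariants of $N-1$ peakons, one of which has momentum $p_j+p_{j+1}$. Their algebraic independence, together with homogeneity, gives $P_j=P_{j+1}$.

Call the common polynomial $P$. Then $F-P(E)$ vanishes on every hyperplane $p_j=0$ and is divisible by $p_1\cdots p_N$. By $(4)$, $E_N$ is this product times a function which is positive on $\Omega$. Hence $(F-P(E))/E_N$ is either zero or a polynomial integral over $\Omega$ of smaller degree than $F$. This completes the induction.

\medskip
\noindent{\it (B) On a circle of any length, every polynomial integral of $(2)$ over a connected open subset of $\Omega$ is a polynomial in $E_1,\dots,E_N$.}
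\medskip

\noindent In both (A) and (B) the algebra of Killing tensors is thus freely generated by one element of each rank $1,\dots,N$. The dimension of the space of Killing tensors of rank $d$ is the number of partitions of $d$ into parts not exceeding $N$.

\par We now return to the CH equation. Consider a polynomial functional
$$F[m]=\sum_{k=0}^d\int K_k(x_1,\dots,x_k)\,m(x_1)\cdots m(x_k)\,dx_1\cdots dx_k\,,\eqno(20)$$
where $m$ is smooth and either periodic or compactly supported. The kernels $K_k$ are continuous symmetric functions on the corresponding power of the circle or the line. We assume no locality, no translation invariance and no growth condition. This class contains the $E_n$ and their products, and the integral of every polynomial in $u$ and $u_x$ without constant term. It also contains every continuous polynomial functional of $u\in H^1$, because $y\mapsto G(\cdot-y)$ is continuous with values in $H^1$. Every admissible $m$ is the initial value of a local solution of $(1)$, so $F$ is a constant of the motion exactly when
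$$\int{\delta F\over\delta m}\left((um)_x+u_xm\right)dx=0\qquad{\rm for\ all\ such}\ m\,.\eqno(21)$$

Suppose that $(21)$ holds, and let $(q,p)$ solve $(2)$ on a compact time interval. Choose a smooth $\phi\ge0$ with compact support and integral $1$. For small $h>0$ put $\phi_j=h^{-1}\phi((x-q_j)/h)$, extended periodically on the circle, and let $m=2\sum_jp_j\phi_j$ and $u={1\over2}G*m$. The error with which these solve $(1)$ is
$$m_t+(um)_x+u_xm=2\sum_j\left[p_j\left((u-\dot q_j)\phi_j\right)_x+(\dot p_j+p_ju_x)\phi_j\right]\,.\eqno(22)$$
On the support of $\phi_j$ we have $u-\dot q_j=O(h)$ and $u_x=O(1)$. So the $j$th bracket is bounded in $L^1$, and it is supported within $O(h)$ of $q_j$. Its integral is $O(h)$ by the second equation in $(2)$, since the self-interaction $\int\!\!\int G'(x-y)\phi_j(x)\phi_j(y)\,dxdy$ vanishes for the odd function $G'$.

The functions $\delta F/\delta m$ are bounded and equicontinuous on compact sets, uniformly in $h$. By $(21)$, $dF[m]/dt$ is the integral of $\delta F/\delta m$ against $(22)$, and it therefore tends to zero uniformly as $h\to0$. In the limit we find that $F[2\sum_jp_j\delta(\cdot-q_j)]$ is a polynomial integral of $(2)$.

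Take $N=d\ge1$. By (A) or (B) this integral equals $P(E_1,\dots,E_d)$ for some polynomial $P$. If $E_n$ is given weight $n$, algebraic independence shows that $P$ has weight at most $d$. The functional $F-P(E)$ is then again of the form $(20)$, and it vanishes on all $d$-peakon data. For a functional of this form, the coefficient of $p_1\cdots p_k$ in its value on peakons is $2^kk!$ times its $k$th kernel at $(q_1,\dots,q_k)$. By symmetry and continuity all the kernels of $F-P(E)$ vanish, and we arrive at the following conclusion.

\medskip
\noindent{\it (C) On the line or on a circle, a functional of the form $(20)$ is a constant of the motion of the CH equation if and only if it is a polynomial in the quantities $E_1,\dots,E_d$ given by $(3)$.}
\medskip

\par This gives a quick test for a proposed conserved density. As a function of one of its variables, the kernel in $(3)$ is a combination of $1$, $e^x$ and $e^{-x}$ between the other variables. For any constant of the motion $(20)$, the derivative $\delta F/\delta u=(1-\partial_x^2)\,\delta F/\delta m$ must therefore be constant on each interval where $m$ vanishes. For the densities of [12] we have
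$${\delta\over\delta u}\int u^n(u^2+u_x^2)\,dx=nu^{n-1}(u^2-u_x^2)+2u^nm\,.\eqno(23)$$
Take $m\ge0$ consisting of two separated bumps. Between them $u=\alpha e^x+\beta e^{-x}$ with $\alpha,\beta>0$, and $(23)$ equals $4n\alpha\beta u^{n-1}$. This is constant only for $n=0$ and $n=1$, which give the two classical Hamiltonians [3]. For $n\ge2$ these densities are not conserved by the CH flow.

\par The spectral invariants thus account for all Killing tensors of the peakon metric, and for all constants of the motion of the form $(20)$. One may ask how far the hypotheses can be relaxed. Some restriction on the dependence on the momenta is necessary. By $(6)$ the functions $c_j\theta_k-c_k\theta_j$ are conserved on the line, and (A) shows that such additional integrals cannot be replaced by rational ones. Similarly, $\int\sqrt m\,dx$ is conserved by $(1)$ for positive periodic $m$ [4]. Continuity of the kernels in $(20)$ was used to evaluate $F$ on peakons. We have not treated kernels which are distributions, nor rational integrals on the circle, and these cases are left open.

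\vskip 1.2 cm
\noindent{\bf References}\\
\\
{[}1{]} Kruskal M D, Miura R M, Gardner C S and Zabusky N J 1970 Korteweg-de Vries equation and generalizations. V. Uniqueness and nonexistence of polynomial conservation laws {\it J. Math. Phys.} {\bf 11} 952-60\\
{[}2{]} Fuchssteiner B and Fokas A S 1981 Symplectic structures, their B\"acklund transformations and hereditary symmetries {\it Physica D} {\bf 4} 47-66\\
{[}3{]} Camassa R and Holm D D 1993 An integrable shallow water equation with peaked solitons {\it Phys. Rev. Lett.} {\bf 71} 1661-4\\
{[}4{]} Fisher M and Schiff J 1999 The Camassa Holm equation: conserved quantities and the initial value problem {\it Phys. Lett. A} {\bf 259} 371-6\\
{[}5{]} Loubet E 2005 About the explicit characterization of Hamiltonians of the Camassa-Holm hierarchy {\it J. Nonlin. Math. Phys.} {\bf 12} 135-43\\
{[}6{]} Lenells J 2005 Conservation laws of the Camassa-Holm equation {\it J. Phys. A: Math. Gen.} {\bf 38} 869-80\\
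{[}7{]} Casati P, Lorenzoni P, Ortenzi G and Pedroni M 2005 On the local and nonlocal Camassa-Holm hierarchies {\it J. Math. Phys.} {\bf 46} 042704\\
{[}8{]} Ivanov R I 2006 Extended Camassa-Holm hierarchy and conserved quantities {\it arXiv nlin/0601066}\\
{[}9{]} Constantin A and McKean H P 1999 A shallow water equation on the circle {\it Commun. Pure Appl. Math.} {\bf 52} 949-82\\
{[}10{]} Beals R, Sattinger D H and Szmigielski J 2000 Multipeakons and the classical moment problem {\it Adv. Math.} {\bf 154} 229-57\\
{[}11{]} Beals R, Sattinger D H and Szmigielski J 2005 Periodic peakons and Calogero-Fran\c{c}oise flows {\it J. Inst. Math. Jussieu} {\bf 4} 1-27\\
{[}12{]} Choudhuri A, Talukdar B and Ghosh S 2006 Remarks on the conserved densities of the Camassa-Holm equation {\it arXiv nlin/0609060}\\
{[}13{]} Holm D D and Ivanov R I 2010 Smooth and peaked solitons of the CH equation {\it J. Phys. A: Math. Theor.} {\bf 43} 434003\\
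{[}14{]} Bolsinov A V, Konyaev A Yu and Matveev V S 2026 Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry {\it arXiv 2611.39065}, section 5.3\\
{[}15{]} Gover A R and Leistner T 2018 Invariant prolongation of the Killing tensor equation {\it arXiv 1802.05866}\\
{[}16{]} Kobayashi S and Nomizu K 1963 {\it Foundations of Differential Geometry} vol 1 (New York: Interscience)\\
{[}17{]} Ragnisco O and Bruschi M 1996 Peakons, $r$-matrix and Toda lattice {\it Physica A} {\bf 228} 150-9\\
{[}18{]} Moser J 1975 Finitely many mass points on the line under the influence of an exponential potential -- an integrable system {\it Lecture Notes in Physics} {\bf 38} (Berlin: Springer) 467-97\\
{[}19{]} Camassa R, Holm D D and Hyman J M 1994 A new integrable shallow water equation {\it Adv. Appl. Mech.} {\bf 31} 1-33\\
{[}20{]} Lenells J 2007 The Hunter-Saxton equation describes the geodesic flow on a sphere {\it J. Geom. Phys.} {\bf 57} 2049-64\\
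{[}21{]} Cie\'slak T and Kry\'nski W 2020 Geometric aspects of two- and threepeakons {\it arXiv 2010.02713}
\end{document}
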